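\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbC}{\mathbb C}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbL}{\mathbb L}
\newcommand{\bbM}{\mathbb M}
\newcommand{\bbT}{\mathbb T}
\newcommand{\calE}{\mathcal E}
\newcommand{\calO}{\mathcal O}
\newcommand{\catA}{\mathfrak A}
\newcommand{\fc}{\mathfrak c}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\dyn}{{\operatorname{d}}}

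\title[Langlands duality of elliptic classes]
{Langlands duality of elliptic classes via a common left ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lenart, Zhao and Zhong proved that the elliptic Demazure-Lusztig (DL)
operators of a root datum and of its Langlands dual give mutually inverse
maps between two periodic Hecke modules, and that these maps exchange
elliptic classes with fixed point classes. This paper gives a short proof of
their theorem. We observe that the elements $T_\al-1$ generate the same left
ideal of the twisted group algebra as their Langlands duals. The two matrices
of DL coefficients are then the two transition matrices between a pair of
bases of the quotient. The argument uses no Poincar\'e pairing and no
recursion for the coefficients.
\end{abstract}
\maketitle

\section{Introduction}

Elliptic classes of flag varieties depend on two sets of variables, the
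equivariant ones and the dynamical ones. They arise from the stable envelopes
of Aganagic and Okounkov \cite{AO21}, and from the work of Rim\'anyi and
Weber \cite{RW20} on Bott-Samelson resolutions. According to 3d mirror
symmetry, passing to the Langlands dual group exchanges the two sets of
variables. This was proved for restrictions to fixed points in \cite{RSVZ19}
in type $A$, and in \cite{RW22} in all types. Lenart, Zhao and Zhong
\cite{LZZ23} expressed the symmetry as an isomorphism of periodic Hecke
modules.

In this paper we derive that isomorphism from a one-line identity in the
twisted group algebra. We first describe the objects involved, and then state
the theorem and compare our proof with the earlier ones.

\subsection{DL operators and periodic modules}
Let $E$ be a complex elliptic curve. A root datum with lattices $X^*,X_*$
determines dual abelian varieties $\catA=X_*\otimes E$ and
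$\catA^\vee=X^*\otimes E$. Their product carries two commuting actions $W$
and $W^\dyn$ of the Weyl group, and a $\rho$-shift $\bbL$ of the Poincar\'e
line bundle. The periodic modules of the root datum and of its dual are the
vector bundles
\[
\bbM=\bigoplus_{x\in W}x^*\bbL,\qquad
\bbM^\dyn=\bigoplus_{y\in W}y^{\dyn*}\bbL .
\]
A rational section of $\bbL$ gives fixed point classes $\tilde f_x$ and
$\tilde f^\dyn_y$, one in each summand. The DL operators $T_v$ and their
Langlands duals $T_v^\dyn$ produce the elliptic classes $\calE_u$ and
$\calE_u^\dyn$. The coefficients of the same operators are the entries of two
rational maps $\bbT:\bbM\dashrightarrow\bbM^\dyn$ and
$\bbT^\dyn:\bbM^\dyn\dashrightarrow\bbM$.

\subsection{The duality theorem}
The following is the main theorem of \cite{LZZ23}, in the precise form given
in Theorems 3.11 and 8.3 of that paper (see Remark~\ref{rem:normal} for the
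conventions).

\begin{thm}[Theorems \ref{thm:inverse}, \ref{thm:classes}]\label{thm:intro}
\leavevmode
\begin{enumerate}
\item The vector bundles $\bbM$ and $\bbM^\dyn$ are rationally isomorphic
via $\bbT$.
\item For every $u\in W$, one has $\bbT(\calE_u)=\tilde f^\dyn_{u^{-1}}$ and
$\bbT(\tilde f_{u^{-1}})=\calE_u^\dyn$.
\item One has $\bbT^{-1}=\bbT^\dyn$.
\end{enumerate}
\end{thm}

Here is the idea. In the twisted group algebra $Q$ of $W\times W^\dyn$, the
operators attached to a simple root $\al$ have the form
\[
T_\al=\de_\al^\dyn(q_\al+p_\al\de_\al),\qquad
T_\al^\dyn=\de_\al\, p_\al^{-1}(\de_\al^\dyn-q_\al).
\]
Up to left multiplication by units, the equations $T_\al=1$ and
$T_\al^\dyn=1$ are the same equation $\de_\al^\dyn=q_\al+p_\al\de_\al$. They
therefore generate the same left ideal $J$. Modulo $J$, the congruences
$T_v\equiv1$ express the $\de_y^\dyn$ in terms of the $\de_w$, and the
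congruences $T_v^\dyn\equiv1$ express the $\de_w$ in terms of the
$\de_y^\dyn$. The two substitutions undo each other, which proves (1) and
(3).

The proof in \cite{LZZ23} goes through dual algebras and modules,
anti-involutions, Poincar\'e pairings and opposite elliptic classes. These
give (2), and with it a recursion for the entries of $\bbT^{-1}$. Part (3) is
then obtained by deriving a second recursion, for the entries of $\bbT^\dyn$,
and matching the two. The shortest earlier proof of (3) that we know is that
of Lenart, Xiong and Zhong \cite[Theorem~3.6]{LXZ25}. It avoids the pairings,
but it still introduces the inverse matrix, computes two recursions and
matches them by induction. The proof in \cite{RW22} is also a comparison of
two recursions. The rank one relation between $T_\al$ and $T^\dyn_\al$
appears in some form in all three papers. Our contribution is to read it as
an equality of left ideals, after which no coefficient needs to be computed.

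For (2), we read off the coefficient of the longest element in a product of
DL operators. This step is not new: Zhong makes the same computation for a
related module in \cite[\S~3.2]{Zh25}.

The very definition of $T_v$ depends on the Weyl group relations among the
$T_\al$. Both \cite{LZZ23} and \cite{LXZ25} quote these from \cite{RW20}, and
a reader willing to do the same can skip our appendix. We include a direct
proof there, so that the paper depends on no earlier result about elliptic
classes or elliptic DL operators.

\subsection*{Organization}
The definitions are in \S~\ref{sec:setup}. We prove
Theorem~\ref{thm:intro}(1),(3) in \S~\ref{sec:ideal} and
Theorem~\ref{thm:intro}(2) in \S~\ref{sec:classes}, where we also recover the
mirror symmetry of the DL coefficients. Appendix~\ref{sec:weyl} treats the
Weyl group relations.

\section{The twisted group algebra and the periodic modules}\label{sec:setup}

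In this section we recall the constructions of \cite{LZZ23}. We write
rational sections of line bundles as meromorphic functions on the universal
cover, so that all computations take place in one ring.

\subsection{Root datum and theta function}
Write $E=\bbC/\Lambda$, where $\Lambda=\bbZ+\tau\bbZ$ and
$\operatorname{Im}\tau>0$, and fix $\hbar\in\bbC$. The Jacobi theta function
$\theta$ is odd and entire, has simple zeros exactly at $\Lambda$, and
satisfies
\begin{equation}\label{eq:theta}
\theta(x+1)=-\theta(x),\qquad
\theta(x+\tau)=-e^{-\pi i\tau-2\pi ix}\theta(x).
\end{equation}

Let $(X^*,\Phi,X_*,\Phi^\vee)$ be the root datum of a reductive group, with
positive roots $\Phi_+$, simple roots $\Sigma$ and longest element
$w_0\in W$. Let $\rho$ and $\rho^\vee$ be the half-sums of the positive roots
and of the positive coroots. For $z\in X_*\otimes\bbC$ and
$\la\in X^*\otimes\bbC$, put $z_\mu=\langle\mu,z\rangle$ and
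$\la_\nu=\langle\la,\nu\rangle$. Let $K$ be the field of meromorphic
functions of $(z,\la)$. The group $W\times W^\dyn$ acts on $K$ by
${}^{wv^\dyn}a(z,\la)=a(w^{-1}z,v^{-1}\la)$. This action preserves the
subfield $K_0$ of rational functions on $\catA\times\catA^\vee$.

\subsection{The DL operators}
The twisted group algebra $Q=K\rtimes(W\times W^\dyn)$ has the left $K$-basis
$\{\de_w\de_v^\dyn\}$ and the product
\[
a\de_w\de_v^\dyn\cdot b\de_x\de_y^\dyn
=a\cdot{}^{wv^\dyn}b\,\de_{wx}\de^\dyn_{vy}.
\]
We abbreviate $\de_\al=\de_{s_\al}$ and $\de^\dyn_\al=\de^\dyn_{s_\al}$. Set
\[
p(x,t)=\frac{\theta(x-\hbar)\theta(t)}{\theta(x)\theta(t+\hbar)},\qquad
q(x,t)=\frac{\theta(\hbar)\theta(x+t)}{\theta(x)\theta(t+\hbar)},
\]
and for $\be\in\Phi$ put $p_\be=p(z_\be,\la_{\be^\vee})$ and
$q_\be=q(z_\be,\la_{\be^\vee})$. For $\al\in\Sigma$, the DL operators, denoted
by $T_\al^{z,\la}$ and $T_\al^{z,\la,\dyn}$ in \cite{LZZ23}, are
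\begin{equation}\label{eq:T}
T_\al=\de_\al^\dyn(q_\al+p_\al\de_\al),\qquad
T_\al^\dyn=\de_\al\,p_\al^{-1}(\de_\al^\dyn-q_\al).
\end{equation}

By \emph{symmetry} we mean replacing the root datum by its dual and $\hbar$
by $-\hbar$. This exchanges $z$ with $\la$ and $\de_w$ with $\de_w^\dyn$.
Since $\theta$ is odd, it turns $p_\be$ into $p_\be^{-1}$ and $q_\be$ into
$-q_\be/p_\be$. Hence it exchanges $T_\al$ with $T_\al^\dyn$.

\begin{prop}[\cite{RW20}; see Appendix~\ref{sec:weyl}]\label{prop:weyl}
The assignment $s_\al\mapsto T_\al$ extends to a group homomorphism
$W\to Q^\times$, $v\mapsto T_v$.
\end{prop}

By symmetry we also have elements $T_v^\dyn$. Let $v=s_1\cdots s_l$ be any
word, with $s_j=s_{\al_j}$ and $\al_j\in\Sigma$. Moving each
$\de^\dyn_{\al_j}$ to the left gives the ordered product
\begin{equation}\label{eq:word}
\de^\dyn_{v^{-1}}T_{\al_1}\cdots T_{\al_l}
=\prod_{j=1}^l\bigl(q(z_{\al_j},t_j)+p(z_{\al_j},t_j)\de_{\al_j}\bigr),
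\qquad t_j=\la_{s_l\cdots s_{j+1}\al_j^\vee}.
\end{equation}
So we may define the \emph{DL coefficients} $a_{v,w},a^\dyn_{x,y}\in K$ by
\begin{equation}\label{eq:a}
\de^\dyn_{v^{-1}}T_v=\sum_{w\in W}a_{v,w}\de_w,\qquad
\de_{x^{-1}}T^\dyn_x=\sum_{y\in W}a^\dyn_{x,y}\de^\dyn_y .
\end{equation}

\subsection{The periodic modules}
Let $M$ and $M^\dyn$ be the $K$-vector spaces with bases $\{f_x\}_{x\in W}$
and $\{f_y^\dyn\}_{y\in W}$. We denote the coordinates of a vector $m$ by
$m_x$. The ring $Q$ acts on $M$ by
\begin{equation}\label{eq:bullet}
b\bullet af_x={}^{x^{-1}}b\cdot af_x,\qquad
\de_w\bullet af_x=af_{wx},\qquad
\de_v^\dyn\bullet af_x={}^{v^\dyn}a\,f_x\qquad(a,b\in K).
\end{equation}
The symmetric formulas define the action $\bullet^\dyn$ on $M^\dyn$.

\begin{definition}\label{def:bbT}
The $K$-linear maps $\bbT:M\to M^\dyn$ and $\bbT^\dyn:M^\dyn\to M$ are given
by
\[
(\bbT m)_v=\sum_w a_{v,w}\,m_{w^{-1}},\qquad
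(\bbT^\dyn n)_x=\sum_y a^\dyn_{x,y}\,n_{y^{-1}}.
\]
\end{definition}

\subsection{Rational sections}\label{subsec:bundles}
We check that $\bbT$ and $\bbT^\dyn$ are maps between the vector bundles of
the introduction. Say that $f\in K$ has \emph{type} $(A,B)$ if it is periodic
under $X_*\times X^*$ and
\[
f(z+\tau\nu,\la)=e^{2\pi i\langle A,\nu\rangle}f(z,\la),\qquad
f(z,\la+\tau\mu)=e^{2\pi i\langle\mu,B\rangle}f(z,\la)
\]
for all $\nu\in X_*$ and $\mu\in X^*$. Types add under multiplication. The
rational sections of the Poincar\'e line bundle normalized at the origin are
the functions of type $(\la,z)$. Those of its shift $\bbL$ are the functions
of type $(\la+\hbar\rho,\,z-\hbar\rho^\vee)$, a condition which is invariant
under symmetry.

Fix a nonzero rational section $\fc$ of $\bbL$. The \emph{fixed point
classes} are
\[
\tilde f_x={}^{x^{-1}}\fc\,f_x,\qquad
\tilde f_y^\dyn={}^{(y^{-1})^\dyn}\fc\,f_y^\dyn .
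\]
Their $K_0$-spans in $M$ and $M^\dyn$ are the spaces of rational sections of
$\bbM$ and $\bbM^\dyn$.

\begin{lemma}\label{lem:type}
If $D$ is a product of operators $T_\al$, then $\fc^{-1}D\fc$ lies in the
subring $K_0\rtimes(W\times W^\dyn)$.
\end{lemma}
\begin{proof}
It is enough to take $D=T_\al$. By \eqref{eq:theta}, the function $q_\al$ has
type $(-\la_{\al^\vee}\al,\,(\hbar-z_\al)\al^\vee)$, and $p_\al$ has type
$(\hbar\al,\,\hbar\al^\vee)$. Since $s_\al\rho=\rho-\al$ and
$s_\al\rho^\vee=\rho^\vee-\al^\vee$, the three functions $q_\al\fc$,
$p_\al\cdot{}^{s_\al}\fc$ and ${}^{s_\al^\dyn}\fc$ all have type
$(s_\al\la+\hbar\rho,\,s_\al(z-\hbar\rho^\vee))$. The coefficients of
$\de_\al^\dyn\fc^{-1}T_\al\fc$ are the ratios of the first two to the third,
so they lie in $K_0$.
\end{proof}

For $D=T_v$, the lemma says that
$a_{v,w}\cdot{}^w\fc\in K_0\cdot{}^{(v^{-1})^\dyn}\fc$. Thus the matrix of
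$\bbT$ in the fixed point bases has entries in $K_0$, which means that $\bbT$
is a rational map $\bbM\dashrightarrow\bbM^\dyn$. By symmetry, $\bbT^\dyn$ is
a rational map $\bbM^\dyn\dashrightarrow\bbM$.

\section{The common left ideal}\label{sec:ideal}

In this section we prove parts (1) and (3) of Theorem~\ref{thm:intro}.

\begin{theorem}\label{thm:inverse}
The maps $\bbT$ and $\bbT^\dyn$ are mutually inverse.
\end{theorem}

Let $J=\sum_{\al\in\Sigma}Q\,(T_\al-1)$, and write $\equiv$ for congruence
modulo this left ideal.

\begin{lemma}\label{lem:J}
\leavevmode
\begin{enumerate}
\item We have $T_v\equiv1$ and $T_v^\dyn\equiv1$ for every $v\in W$.
\item The elements $\de_w$, $w\in W$, are $K$-linearly independent modulo
$J$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1). By \eqref{eq:T},
\begin{equation}\label{eq:key}
T_\al^\dyn-1=\de_\al\,p_\al^{-1}(\de_\al^\dyn-q_\al-p_\al\de_\al)
=-\de_\al\,p_\al^{-1}\de_\al^\dyn\,(T_\al-1).
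\end{equation}
So $T_\al\equiv T_\al^\dyn\equiv1$. Since $J$ is a left ideal,
$\xi\equiv\eta\equiv1$ implies $\xi\eta\equiv\xi\equiv1$.

(2). Grade $Q$ by $W$, giving $a\de_w\de_v^\dyn$ the degree $v$. Define an
additive map $\pi:Q\to Q$ by $\pi(\xi)=\xi T_{v^{-1}}$ for $\xi$ of degree
$v$. For such $\xi$ the element $\xi T_\al$ has degree $vs_\al$, so
\[
\pi(\xi T_\al)=\xi T_\al T_{s_\al v^{-1}}=\xi T_{v^{-1}}=\pi(\xi).
\]
Thus $\pi$ vanishes on $J$, while it fixes every $K$-linear combination of
the $\de_w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inverse}]
By Lemma~\ref{lem:J}(1) and \eqref{eq:a},
\[
\de_{x^{-1}}\equiv\de_{x^{-1}}T_x^\dyn
=\sum_y a^\dyn_{x,y}\de_y^\dyn
\equiv\sum_y a^\dyn_{x,y}\de_y^\dyn T_{y^{-1}}
=\sum_{y,w}a^\dyn_{x,y}\,a_{y^{-1},w}\,\de_w .
\]
By Lemma~\ref{lem:J}(2), the sum $\sum_y a^\dyn_{x,y}a_{y^{-1},w}$ equals $1$
for $w=x^{-1}$ and $0$ otherwise. Therefore
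\[
(\bbT^\dyn\bbT m)_x=\sum_{y,w}a^\dyn_{x,y}\,a_{y^{-1},w}\,m_{w^{-1}}=m_x .
\]
Both $M$ and $M^\dyn$ have dimension $|W|$, so $\bbT\bbT^\dyn$ is the
identity as well.
\end{proof}

\begin{example}
In rank one, $Q/J$ has the two bases $\{1,\de_\al\}$ and
$\{1,\de_\al^\dyn\}$, related by $\de_\al^\dyn\equiv q_\al+p_\al\de_\al$. The
transition matrices are
\[
\bbT=\begin{pmatrix}1&0\\ q_\al&p_\al\end{pmatrix},\qquad
\bbT^\dyn=\begin{pmatrix}1&0\\ -q_\al/p_\al&1/p_\al\end{pmatrix}.
\]
\end{example}

\begin{remark}
The theta function plays no role in this section. The proof works for any
field with an action of $W\times W^\dyn$ and any elements $p_\al\ne0$ and
$q_\al$ for which Proposition~\ref{prop:weyl} holds. In particular, it applies
unchanged to the conventions of \cite{LXZ25}.
\end{remark}

\section{Elliptic classes}\label{sec:classes}

In this section we prove part (2) of Theorem~\ref{thm:intro}, and read off
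the restriction coefficients of the elliptic classes.

\subsection{Elliptic classes and fixed point classes}
Put $\kappa=\prod_{\be\in\Phi_+}p_\be$. In the notation of \cite{LZZ23}, this
is $\mathbf g/{}^{w_0^\dyn}\mathbf h$. Symmetry turns $\kappa$ into
$\kappa^{-1}$.

\begin{definition}[{\cite[Definition~8.2]{LZZ23}}]\label{def:classes}
The \emph{elliptic classes} attached to $u\in W$ are
\[
\calE_u=T_{uw_0}\bullet\bigl(\kappa^{-1}\cdot{}^{w_0^\dyn}\fc\,f_{w_0}\bigr),
\qquad
\calE^\dyn_u=T^\dyn_{uw_0}\bullet^\dyn
\bigl(\kappa\cdot{}^{w_0}\fc\,f^\dyn_{w_0}\bigr).
\]
\end{definition}

\begin{theorem}\label{thm:classes}
For every $u\in W$,
\[
\bbT(\calE_u)=\tilde f^\dyn_{u^{-1}},\qquad
\bbT^\dyn(\calE^\dyn_u)=\tilde f_{u^{-1}},\qquad
\bbT^\dyn(\tilde f^\dyn_{u^{-1}})=\calE_u,\qquad
\bbT(\tilde f_{u^{-1}})=\calE_u^\dyn .
\]
In particular, $\calE_u$ and $\calE_u^\dyn$ are rational sections of $\bbM$
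and $\bbM^\dyn$.
\end{theorem}

\begin{proof}
We argue as in \cite[\S~3.2]{Zh25}. Take a reduced word for $v$ in
\eqref{eq:word}. If $v\ne w_0$, the word is too short to produce $\de_{w_0}$,
so $a_{v,w_0}=0$. If $v=w_0$, then
\[
a_{w_0,w_0}=\prod_j
p\bigl(z_{s_1\cdots s_{j-1}\al_j},\,\la_{s_l\cdots s_{j+1}\al_j^\vee}\bigr)
=\kappa .
\]
Indeed, the two subscripts run through the positive roots and the positive
coroots, and $p(x,t)$ is a function of $x$ times a function of $t$.

By \eqref{eq:a} and \eqref{eq:bullet}, we have
$(\bbT m)_v={}^{(v^{-1})^\dyn}\bigl((T_v\bullet m)_e\bigr)$ for all $m\in M$.
Since $T_vT_{uw_0}=T_{vuw_0}$, it follows that for any $b\in K$,
\[
\bigl(\bbT(T_{uw_0}\bullet bf_{w_0})\bigr)_v
={}^{(v^{-1})^\dyn}\bigl((T_{vuw_0}\bullet bf_{w_0})_e\bigr)
={}^{(uw_0)^\dyn}\bigl(a_{vuw_0,w_0}\,b\bigr).
\]
This vanishes unless $v=u^{-1}$, and hence
\begin{equation}\label{eq:seed}
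\bbT(T_{uw_0}\bullet bf_{w_0})
={}^{(uw_0)^\dyn}(\kappa b)\,f^\dyn_{u^{-1}} .
\end{equation}
Taking $b=\kappa^{-1}\cdot{}^{w_0^\dyn}\fc$ gives the first identity. The
second follows by symmetry, and the other two by Theorem~\ref{thm:inverse}.
\end{proof}

\begin{remark}\label{rem:normal}
The summary in the introduction of \cite{LZZ23} suppresses the inversion
$u\mapsto u^{-1}$ and the normalization of the class at $w_0$. Both are
present in Theorem~8.3 of that paper, to which the summary refers and which
we have followed. Formula \eqref{eq:seed} covers every other normalization.
\end{remark}

\subsection{3d mirror symmetry}
The second identity below appears in \cite[Lemma~A.1]{LZZ23}. It is a form of
the duality of Rim\'anyi and Weber \cite{RW22}.

\begin{corollary}
For $u,x\in W$,
\[
(\calE_u)_x=a^\dyn_{x,u}\cdot{}^{u^\dyn}\fc,\qquad
a^\dyn_{x,u}={}^{(uw_0)^\dyn}
\bigl(\kappa^{-1}\cdot{}^{x^{-1}}a_{uw_0,xw_0}\bigr).
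\]
\end{corollary}
\begin{proof}
The first identity is the $x$-coordinate of
$\calE_u=\bbT^\dyn(\tilde f^\dyn_{u^{-1}})$. For the second, compute the same
coordinate from Definition~\ref{def:classes} and \eqref{eq:bullet}, and
cancel ${}^{u^\dyn}\fc$.
\end{proof}

\appendix
\section{The Weyl group relations}\label{sec:weyl}

In this appendix we prove Proposition~\ref{prop:weyl}, uniformly in all
types. Rim\'anyi and Weber \cite{RW20} obtained it geometrically, and
Yang-Baxter relations for closely related operators go back to Komori and
Hikami \cite{KH98}. We claim no novelty for the method. It combines the
conditions on zeros and poles of Ginzburg, Kapranov and Vasserot \cite{GKV97}
with the fact that a nontrivial degree zero line bundle has no nonzero
section. For related arguments, see \cite{AO21,Ra20} and the treatment of
these relations in \cite{ZZ23}.

We quote one classical fact \cite{De73,KK86}: the divided differences
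$\partial_\al=z_\al^{-1}(1-\de_\al)$, $\al\in\Sigma$, satisfy
$\partial_\al^2=0$ and the braid relations. Thus their product along a
non-reduced word is zero, and their product $\partial_w$ along a reduced word
for $w$ depends only on $w$. Put $\Phi(w)=\{\be\in\Phi_+: w^{-1}\be<0\}$.
Expanding the product shows that
\begin{equation}\label{eq:lead}
\partial_w=(-1)^{\ell(w)}\Bigl(\prod_{\be\in\Phi(w)}z_\be^{-1}\Bigr)\de_w
+\bigl(\text{terms in }\de_x\text{ with }\ell(x)<\ell(w)\bigr).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:weyl}]
It suffices to show that $D=T_{\al_1}\cdots T_{\al_l}$ equals $1$ whenever
$s_1\cdots s_l=e$. We may use \eqref{eq:word} and Lemma~\ref{lem:type}, since
neither depends on the proposition. For $I\subset\{1,\dots,l\}$, let $x_j$ be
the ordered product of the $s_i$ with $i\in I$ and $i\le j$, and let
$\ga_j=x_{j-1}\al_j$. By \eqref{eq:word}, we have $D=\sum_w d_w\de_w$, where
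\begin{equation}\label{eq:dw}
d_w=\sum_{I:\ x_l=w}\ \prod_{j\in I}p(z_{\ga_j},t_j)
\prod_{j\notin I}q(z_{\ga_j},t_j).
\end{equation}
This expression depends only on the root system, so we may assume that
$X^*=\bbZ\Phi$. By continuity, it is enough to treat $(\la,\hbar)$ in the
dense set where
\[
\hbar\notin\bbQ\Lambda,\qquad t_j+\hbar\notin\Lambda\ \text{ for all }j,
\qquad \la-w\la\notin X^*+\tau X^*\ \text{ for all }w\neq e .
\]
Fix such a pair, and consider the following functions of $z$:
\[
F_w=d_w\prod_{\be\in\Phi(w)}\frac{\theta(z_\be)}{\theta(z_\be-\hbar)} .
\]
By Lemma~\ref{lem:type}, $d_w$ has the type of $\fc/{}^w\fc$. As
$\sum_{\be\in\Phi(w)}\be=\rho-w\rho$, we get
\begin{equation}\label{eq:F}
F_w(z+\nu)=F_w(z),\qquad
F_w(z+\tau\nu)=e^{2\pi i\langle\la-w\la,\nu\rangle}F_w(z)\qquad(\nu\in X_*).
\end{equation}

\emph{Step 1: $d_e(\hbar\rho^\vee)=1$, and in particular $D\ne0$.}
At $z=\hbar\rho^\vee$, all factors in \eqref{eq:dw} are finite, and
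$z_\al=\hbar$ for $\al\in\Sigma$. If $I\neq\emptyset$, the factor with
$j=\min I$ is $p(\hbar,t_j)=0$. If $I=\emptyset$, every factor is
$q(\hbar,t_j)=1$.

\emph{Step 2: $F_w$ can have poles only along the hyperplanes
$z_\ga=\omega$, with $\ga\in\Phi$ and $\omega\in\Lambda$.}
Take a term of \eqref{eq:dw} and a root $\be\in\Phi(w)$. For some $j$, the
root $x_{j-1}^{-1}\be$ is positive and $x_j^{-1}\be$ is negative. Then
$j\in I$ and $\ga_j=\be$. So the numerator of each term contains
$\prod_{\be\in\Phi(w)}\theta(z_\be-\hbar)$.

\emph{Step 3: the leading coefficient has no poles.}
Let $\calO$ be the ring of holomorphic germs at $z=0$. For $h\in\calO$ we
have $\partial_\al h=(h-{}^{s_\al}h)/z_\al+{}^{s_\al}h\,\partial_\al$, so
$\sum_w\calO\partial_w$ is a ring. It contains each factor
$q+p\de_\al=(q+p)-z_\al p\,\partial_\al$ of \eqref{eq:word}, because $p(x,t)$
and $q(x,t)$ have at most simple poles at $x=0$, with opposite residues.
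Hence $D=\sum_w h_w\partial_w$ with $h_w\in\calO$.

Choose $w$ of maximal length with $h_w\ne0$. By \eqref{eq:lead}, we have
$d_w=\pm h_w/\prod_{\be\in\Phi(w)}z_\be$, so $F_w$ is nonzero and holomorphic
near $0$. By \eqref{eq:F}, it is holomorphic near every point of
$X_*+\tau X_*$. Every hyperplane of Step~2 contains such a point, because
each root belongs to a basis of $X^*=\bbZ\Phi$. Therefore $F_w$ is entire.

\emph{Step 4: conclusion.}
Expand this $F_w$ in a Fourier series
$\sum_{\mu\in X^*}c_\mu e^{2\pi iz_\mu}$. If $c_\mu\ne0$, then \eqref{eq:F}
gives $\la-w\la-\tau\mu\in X^*$, which forces $w=e$ and $\mu=0$. By the
maximality of $w$, we conclude that $D=d_e=F_e$ is a constant. This constant
is $1$ by Step~1.
\end{proof}

\end{document}
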